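# Electron-Doped Double-Exchange Chains: The Droplet State

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly the ground-state energy per site of the lightly doped quantum double-exchange chain with a weak antiferromagnetic superexchange $K$, for any core spin. Below an explicit concentration the chain separates into an undoped Heisenberg antiferromagnet and a saturated ferromagnetic metal. For one electron we obtain the polaron energy up to $O(K)$, its spin profile, and an $O(K)$ bound on its bandwidth. Polarons attract, and any number of them merge into one droplet. At infinite Hund coupling the solution covers every filling.

---

Colossal magnetoresistance [1] has drawn lasting attention to the competition between double exchange and superexchange in the manganites. Neutron scattering on lightly doped samples shows small regions with a net moment inside an antiferromagnetic (AF) host [2]. A basic question is whether the carriers in such a host stay apart or collect in one region.

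Theory has proposed canting [3], self-trapping [4] and phase separation [5,6]. For quantum spins on a chain, Batista, Eroles, Avignon and Alascio [7] found heavy ferromagnetic polarons that repel each other. Their later finite-size scaling suggested that two polarons bind at strong Hund coupling [8]. Further numerical work found islands, polarons or phase separation, depending on the parameters [9,10]. For classical spins, Pathak and Satpathy solved a continuum polaron model [11], and Vallejo *et al.* mapped the phase diagram by optimization and Monte Carlo [12]. The closest rigorous results known to us are Kubo's ferromagnetism at $K=0$ [13] and segregation in the Falicov–Kimball model, whose background is classical [14,15].

Here we solve the quantum chain at weak superexchange. For example, take spin-1/2 cores, infinite Hund coupling and $0<K\le t/750$. The energy per site at concentration $x\le x_c$ is then exactly

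$$e(x)=K\left(\tfrac14-\ln2\right)-2tx\cos\pi x_c,\qquad \frac{2t}{\pi}(\sin\pi x_c-\pi x_c\cos\pi x_c)=K\ln2 .\tag{1}$$

This is the Maxwell construction of Refs. [5,12], with the quantum AF energy in place of the classical one. What is new is a lower bound that matches it without error at finite $K$. The same bound controls the polaron, its dispersion and its binding, uniformly in the chain length.

The method is to measure the total spin of randomly chosen pairs of cores. A pair that is not fully aligned acts as a wall for the electrons, and the walls cut the chain into cells. Each occupied cell costs a surface energy of order $K^{2/3}$, while the measurement misjudges the exchange energy by only $O(K)$ per occupied cell. The use of a positive surface energy follows Refs. [14,15].

We consider $n$ electrons on a ring of $N$ sites, each carrying a core spin $S\ge1/2$:

$$H=-t\sum_{j,s}(c^\dagger_{js}c_{j+1,s}+{\rm h.c.})-J_h\sum_j\left(\mathbf S_j\cdot\boldsymbol\sigma_j-\tfrac S2n_j\right)+K\sum_j\mathbf S_j\cdot\mathbf S_{j+1}.\tag{2}$$

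Here $t,K>0$, $0<J_h\le\infty$, and $\boldsymbol\sigma_j$ is the electron spin. Up to a constant, this is the model of Ref. [7]. We exclude double occupation for now and restore it at the end. The Hund term is then $J\sum_jQ_j$, where $J=J_h(S+\frac12)$ and $Q_j$ projects on an occupied site of spin $S-\frac12$. The case $J_h=\infty$ is the restriction to $Q_j=0$. We write $H_{\rm el}$ for the first two terms and $E(n,N)$ for the lowest energy.

Bond $j$ joins sites $j$ and $j+1$. Put $d_j=S^2-\mathbf S_j\cdot\mathbf S_{j+1}$, and let $q_j$ project on total spin less than $2S$ for these two cores. Let $e_0$ be the ground-state energy per site of the spin-$S$ Heisenberg chain, and put $\gamma=S^2-e_0$. For $S=1/2$, $\gamma=\ln2$ [16]. If $\Gamma_m$ is the largest eigenvalue of $\sum d_j$ on an open chain of $m$ sites, then

$$0\le d_j\le\Delta q_j,\qquad \gamma m-\Delta\le\Gamma_m\le\gamma m,\qquad \Delta=S(2S+1).\tag{3}$$

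The bounds on $\Gamma_m$ follow by cutting a long ring into pieces of length $m$. Also $2S^2\le\gamma\le\Delta$.

The pressure of spinless fermions with Fermi momentum $k$ is

$$P(k)=\frac{2t}{\pi}(\sin k-k\cos k)=\frac{2t}\pi\int_0^ks\sin s\,ds.\tag{4}$$

Define $k_F$ by $P(k_F)=\gamma K$, and put $x_c=k_F/\pi$ and $\mu_c=-2t\cos k_F$. We use the constants

$$a=4S+16t/J_h,\qquad c=1-r=\frac2{a+1},\qquad C=8\Delta+(a-2)\gamma,\tag{5}$$

so that $a\ge2$ and $r\ge1/3$. We assume throughout that

$$k_F\le k_0:=\frac{2\pi}{5a},\qquad CK<\tfrac25tk_F^2 .\tag{6}$$

By (4), $tk_F^3/2\pi\le\gamma K\le2tk_F^3/3\pi$ for $k_F\le\pi/5$, so (6) holds for all small $K$. For $S=1/2$ and $J_h=\infty$ we have $a=2$ and $C=8$, and $K\le t/750$ suffices. Constants in $O(\cdot)$ depend only on $S$ and $J_h/t$ unless stated otherwise.

We now define the measurement. Toss a fair coin $\xi_j\in\{0,1\}$ at each site, and *test* bond $j$ if $(\xi_j,\xi_{j+1})=(0,1)$. Tested bonds share no site, so their projectors $q_j$ commute. Measure all of them, together with the set $X$ of electron positions. The tested bonds with $q_j=1$ form the set $\omega$ of *walls*.

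Write a normalized state as a family of spin vectors $\Psi(X)$. For given coins, let $M_\omega$ be the projector on the outcome $\omega$, and put $u_\omega(X)=\|M_\omega\Psi(X)\|$. The symbols $\mathbb E$ and $\mathbb P$ refer to the coins and to the weights $u_\omega(X)^2$. Let $R$ be the number of cells containing electrons, and let $A$ be their total length. If there is no wall, set $R=0$ and $A=N$.

The first lemma uses the two-site algebra of Anderson and Hasegawa [17].

**Lemma 1.** *Let $v,w$ be vectors for one electron spin, two cores and any spectator spins. Let $Q,Q'$ be the Hund projectors of the electron with the first and the second core. Let $q$ be the pair projector above and $p=1-q$. Then*

$$-2t\,{\rm Re}\langle v,w\rangle+J\|Qv\|^2+J\|Q'w\|^2\ge-2t\|pv\|\|pw\|-rt(\|qv\|^2+\|qw\|^2).\tag{7}$$

*Proof.* It is enough to treat finite $J_h$ and then take the limit. With $g=t/J$, the claim is

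$$\|v-w\|^2+g^{-1}(\|Qv\|^2+\|Q'w\|^2)\ge(\|pv\|-\|pw\|)^2+c(\|qv\|^2+\|qw\|^2).$$

By Cauchy–Schwarz we may fix the total spin $Y$ of the three spins. For $Y=2S+\frac12$ we have $q=0$, and the claim is the triangle inequality.

Otherwise the core pair has spin $Y\pm\frac12$, and we write $v=(v_+,v_-)$ and $w=(w_+,w_-)$ accordingly. In these two states, the electron's exchange with one core averages to half its exchange with the pair. The diagonal elements of $Q$ are therefore

$$\alpha^2=\frac12+\frac{2Y+1}{8S+4},\qquad\beta^2=1-\alpha^2 .$$

Exchanging the cores reverses the relative sign of the two states. With suitable phases, $\|Qv\|=\|\alpha v_+-\beta v_-\|$ and $\|Q'w\|=\|\alpha w_++\beta w_-\|$. Put $y_\pm=(v_\pm\pm w_\pm)/\sqrt2$ and $z_\pm=(v_\pm\mp w_\pm)/\sqrt2$. The left side becomes

$$\left[2\|y_-\|^2+g^{-1}\|\alpha y_+-\beta y_-\|^2\right]+\left[2\|z_+\|^2+g^{-1}\|\alpha z_+-\beta z_-\|^2\right].$$

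If $Y\le2S-\frac32$, then $q=1$ and $\beta^2\ge1/(2S+1)$. Each bracket is a $2\times2$ form. Its lowest eigenvalue is at least its determinant over its trace, which is at least $2\beta^2/(1+2g)\ge c$.

If $Y=2S-\frac12$, then $p$ selects the $+$ component and $\beta^2=1/(4S+2)\le\alpha^2/2$. For $0\le\eta\le2$,

$$(\|v_+\|-\|w_+\|)^2\le\eta\|y_+\|^2+(2-\eta)\|z_+\|^2 .$$

Since $c\le1$, it suffices to show

$$\eta\|y_+\|^2\le\|y_-\|^2+g^{-1}\|\alpha y_+-\beta y_-\|^2,\qquad c\|z_-\|^2\le\eta\|z_+\|^2+g^{-1}\|\alpha z_+-\beta z_-\|^2 .$$

By Cauchy–Schwarz these hold if $\eta\le\alpha^2/(\beta^2+g)$ and $c\le\beta^2/(\alpha^2/\eta+g)$. The choice $\alpha^2/\eta=\alpha^2/2+g$ satisfies the first condition and makes the second an equality. ∎

A hop relates $\Psi(X)$ to $\Psi(X')$ through a sign and a relabeling of electron spins, both of which commute with $M_\omega$. On an untested bond, Cauchy–Schwarz bounds the overlap by $\sum_\omega u_\omega(X)u_\omega(X')$. On a tested bond, apply Lemma 1 for each outcome of the other tests, whose projectors act on other cores. No Hund term is used twice, and the unused ones are nonnegative. Hence

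$$\langle H_{\rm el}\rangle\ge\overline{\sum_\omega\langle u_\omega,h_\omega u_\omega\rangle}+2rt\,\mathbb E[W].\tag{8}$$

The bar is the coin average, and $W$ counts the walls with both sites occupied. The operator $h_\omega$ describes hard-core bosons with hopping $-t$ inside each cell, no hopping across walls, and potential $-rt$ on both sites of each wall.

In a cell of $\ell$ sites these bosons are equivalent to free fermions. The orbitals are $\sin(ki+\delta(k))$, with $\delta(k)=\sum_{m\ge1}r^m\sin(mk)/m$, and the levels solve $k(\ell+1)+2\delta(k)=\pi m$. Since $0\le\delta(k)\le kr/(1-r)$, the $m$th momentum lies between $\pi m/(\ell+a)$ and $\pi m/(\ell+1)$. So $\nu$ particles in the cell have energy at least $T_\nu(\ell+a)$, where

$$T_\nu(\lambda)=-2t\sum_{m=1}^\nu\cos\frac{\pi m}\lambda .$$

With no wall, the lowest energy is $T^\circ=-2t\sin(\pi n/N)/\sin(\pi/N)$.

The second lemma bounds the exchange energy. It needs nothing about the AF chain beyond (3).

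**Lemma 2.** *For $n\ge1$,*

$$\Big\langle\sum_jd_j\Big\rangle\le\mathbb E\big[\gamma(N-A)+(8\Delta-2\gamma)R\big].\tag{9}$$

*Proof.* Fix $X$. Let $i\le j<i'$ be the consecutive electrons around bond $j$, with $i'=i+N$ if $n=1$. Call bond $j$ *shielded* if there is a wall among the bonds $i,\dots,j-2$ and another among $j+2,\dots,i'-1$. Let $G_j$ be the corresponding projector. It acts on neither core of bond $j$, and it is independent of $\xi_j$ and $\xi_{j+1}$. We split $d_j=d_j(1-G_j)+d_jG_j$.

The first part is at most $\Delta q_j(1-G_j)$. Bond $j$ is tested with probability $1/4$, independently of $G_j$. The mean of this part is therefore at most $4\Delta$ times the probability that $j$ is an unshielded wall. Walls are never adjacent, so the unshielded walls are the first and the last in each gap between consecutive electrons. Exactly $R$ gaps contain walls.

For the second part, consider a gap whose first and last walls are $b<b'$. They enclose $m=b'-b\ge2$ sites in empty cells. The shielded bonds form an open chain on the $m-2$ sites $b+2,\dots,b'-1$. The projector onto the given pair $(b,b')$ does not act on these sites. By (3), the shielded bonds contribute at most $\gamma(m-2)$ times the weight of this projector.

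Thus a gap with several walls contributes at most $\gamma m+8\Delta-2\gamma$. A gap with one wall contributes at most $4\Delta\le8\Delta-2\gamma$. The numbers $m$ add up to $N-A$. ∎

Put $F_\nu(\lambda)=T_\nu(\lambda)+\gamma K\lambda$. Combining (8) and (9) gives our basic bound,

$$\langle H\rangle-NKe_0\ge\mathbb E\sum_{i=1}^R\big[F_{\nu_i}(\ell_i+a)-CK\big].\tag{10}$$

Here the $i$th occupied cell has $\ell_i$ sites and $\nu_i$ electrons. For an outcome without walls, the sum is replaced by $T^\circ+\gamma KN$.

The third lemma gives the surface energy of a cell.

**Lemma 3.** *For $0<k\le\pi/2$, $\nu\ge1$ and real $\lambda\ge\nu+1$,*

$$B:=T_\nu(\lambda)+2t\nu\cos k+P(k)\lambda\ \ge\ t(1-\cos k)-\tfrac2{29}tk^2 .\tag{11}$$

*In particular $B\ge\frac25tk^2$ for $k\le\pi/5$. At $\lambda=\pi(\nu+\frac12)/k$ one has $B\le\frac12tk^2$.*

*Proof.* Put $h=\pi/\lambda$ and $\theta=(\nu+\frac12)h<\pi$. Summing the cosines gives

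$$\frac Bt=1-\cos k+\frac2h\int_k^\theta(\theta-s)\sin s\,ds-\sin\theta\left[\frac1{\sin(h/2)}-\frac2h\right].$$

The last bracket is positive, so $\theta=k$ gives the upper bound. The bracket divided by $h$ increases with $h$ and is below $1/11$ at $h=\pi/2$. Since $h\le\pi/2$ and $h\le2\theta/3$, the last term is at least $-\frac2{33}\theta\sin\theta$.

The integral is nonnegative, which settles the case $\theta\le k$. For $\theta>k$, use $\sin s\ge s\sin\theta/\theta$ in the integral. The last two terms together are then at least

$$\frac{\sin\theta}\theta\left[\frac{(\theta-k)^2}2-\frac{2\theta^2}{33}\right]\ge-\frac{2k^2}{29}.\qquad∎$$

Define the energy of $n$ free fermions in an optimal box by $\mathcal E_n=\min_{\lambda\ge n+1}F_n(\lambda)$. Lemma 3 at $k=k_F$ gives

$$\tfrac25tk_F^2\le\mathcal E_n-\mu_cn\le\tfrac12tk_F^2 .\tag{12}$$

To locate the minimum, put $\lambda_+=(n+1)/x_c$. For $\lambda\ge\lambda_+$, comparing the sum in $F_n'$ with the integral (4) gives

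$$F_n'(\lambda)\ge\gamma K-P(k_F\lambda_+/\lambda)\ge\gamma K(1-\lambda_+^2/\lambda^2).$$

So a minimizer $\lambda_n\le\lambda_+$ exists, and

$$F_n(\lambda)-\mathcal E_n\ge\gamma K(\lambda-\lambda_+)^2/\lambda\qquad(\lambda\ge\lambda_+).\tag{13}$$

For an upper bound, polarize $\ell$ consecutive cores, with $n\le\ell<N$, and fill their lowest $n$ standing waves with parallel electrons. Put the other cores in the open-chain ground state. By (3),

$$E(n,N)-NKe_0\le T_n(\ell+1)+\gamma K\ell+\Delta K.\tag{14}$$

With $\ell=\lceil\lambda_n\rceil-1$, the right side is at most $\mathcal E_n+\Delta K$.

For Theorems 1 and 2 we take $K$ small enough that $CK\le tk_F^2/5$, and we take $N\ge2\lambda_+$. By (12), an outcome with $R\ge2$ contributes at least $\mathcal E_n-CK+tk_F^2/10$ to (10). An outcome without walls contributes at least $-2tn+(n+1)tk_F^2\ge\mathcal E_n+tk_F^2/2$. Therefore

$$\langle H\rangle-NKe_0\ge\mathcal E_n-CK+\tfrac1{10}tk_F^2\,\mathbb P(R\ne1)+\mathbb E\big[1_{R=1}\,(F_n(\ell_1+a)-\mathcal E_n)\big].\tag{15}$$

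We begin with one electron. Let $L=(2\pi^2t/\gamma K)^{1/3}$, the length given by the usual variational estimate [4,11]. For fixed $n$, expanding the cosines gives

$$\mathcal E_n=-2tn+\tfrac32\gamma KL\left[\tfrac16n(n+1)(2n+1)\right]^{1/3}+O_n(K/L).\tag{16}$$

**Theorem 1.** *Let $E_\kappa$ be the lowest one-electron energy at total momentum $\kappa$, with unrestricted total spin. For every $\kappa$,*

$$-CK\le E_\kappa-NKe_0-\mathcal E_1\le(\Delta+2\gamma)K.\tag{17}$$

*The bandwidth is thus at most $(C+\Delta+2\gamma)K$. In the corresponding states, as $K\to0$ and $N/L\to\infty$,*

$$\frac1L\sum_{s_1L\le j<s_2L}N\langle n_0\,\mathbf S_j\cdot\mathbf S_{j+1}\rangle\ \to\ \int_{s_1}^{s_2}[e_0+\gamma\varphi(s)]\,ds\tag{18}$$

*for any $s_1<s_2$. Here $\varphi(s)=1-|s|+\sin(2\pi|s|)/2\pi$ for $|s|\le1$, and $\varphi=0$ otherwise.*

*Proof.* The lower bound in (17) is (15). For the upper bound, take the optimal trial state with up spins on sites $1,\dots,\ell$. Fix the cores $0$ and $\ell+1$ fully down, and put the remaining cores in their open-chain ground state. The estimate (14) increases by $2\gamma K$.

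Compare this state with its translate by $m$. For $1\le m<\ell$, the two have opposite core spins at both $m$ and $\ell+1$, and no term of $H$ changes both. For $m=\ell$, only hopping connects the electron supports, and it does not change the cores. For $\ell<m<N-\ell$, the supports are not adjacent. The remaining $m$ follow by symmetry. Distinct translates therefore have zero overlap and zero matrix element of $H$. Every Bloch sum of them has the same energy, which proves (17).

It follows that each inequality leading to (15) is saturated up to $O(K)$. We use this twice.

First, $\mathbb P(R\ne1)\to0$. For $|\ell_1/L-1|$ bounded away from zero, $F_1(\ell_1+a)-\mathcal E_1$ is at least of order $KL$, so $\ell_1/L\to1$ in probability. The gap above the lowest orbital of such a cell is of order $t/L^2\sim KL$. The weight of $u_\omega$ in higher orbitals therefore tends to zero. Thus the relative position $y\in[0,1]$ of the electron in its cell has limiting density $2\sin^2\pi y$. A bond at distance $sL$ lies in the cell with limiting probability

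$$\int_0^{1-|s|}2\sin^2\pi y\,dy=\varphi(s)\qquad(|s|\le1).$$

Second, let $\mathcal C$ be the set of bonds inside the occupied cell, and let $I$ be an arc of bonds placed relative to the electron. The shielded bonds in $I$ form at most two open chains. The proof of Lemma 2 therefore gives

$$\Big\langle\sum_{j\in I}d_j\Big\rangle\le\gamma\,\mathbb E|I\setminus\mathcal C|+O(1).$$

The same holds for the complementary arc. Since (9) is saturated up to $O(1)$, both bounds are equalities up to $O(1)$. Hence the sum in (18) equals $e_0|I|+\gamma\,\mathbb E|I\cap\mathcal C|+O(1)$, and (18) follows. ∎

Equation (18) is the limiting form of the correlation function computed in Fig. 1 of Ref. [7]. Equation (17) shows that the whole band is narrower than the confinement energy $\frac32\gamma KL$ by a factor of at least order $L$.

This heavy polaron is easily pinned. Add an impurity term $-\epsilon_0n_0$ and center the trial state on it. Comparing with (17), the ground state satisfies

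$$\langle n_0\rangle\ge(2-o(1))/L-O(K/\epsilon_0),$$

uniformly in $N$. For $KL\ll\epsilon_0\ll t/L$, this is much larger than the free-electron value $\epsilon_0/2t$.

We next add more electrons.

**Theorem 2.** *Let $n\ge1$ and $N\ge2(n+1)/x_c$. Alternatively, let $n/N\to x<x_c$ with $N$ large. Then*

$$-CK\le E(n,N)-NKe_0-\mathcal E_n\le\Delta K.\tag{19}$$

*In any ground state, $\sum_j\langle n_jd_j\rangle=O(1)$. For $0<\epsilon\le1$, all $n$ electrons lie within an arc of $(1+\epsilon)(n+1)/x_c$ sites with probability $1-O(x_c/\epsilon^2)$. The constants do not depend on $n$ or $N$.*

*Proof.* Equation (19) combines (14) and (15). Both also hold in the second regime. There the trial box fits in the ring, and strict concavity of the sine makes $T^\circ+\gamma KN-\mu_cn$ positive and of order $N$.

In a ground state, the last two terms of (15) are at most $(C+\Delta)K$. Thus $\mathbb P(R\ne1)=O(x_c)$. By (13), the probability that $R=1$ and $\ell_1>(1+\epsilon)\lambda_+$ is $O(1/(\epsilon^2\lambda_+))$, which is $O(x_c/\epsilon^2)$. The distribution of $X$ under $\mathbb P$ is the physical one, so the statement about the arc follows.

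Finally, (10) and (12) give $\langle H\rangle-NKe_0-\mu_cn\ge\frac15tk_F^2\,\mathbb E R$, so $\mathbb ER=O(1)$. A bond next to an electron is never shielded. The proof of Lemma 2 then gives $\sum_j\langle n_jd_j\rangle\le8\Delta\,\mathbb ER$. ∎

By (3), $E(0,N)=NKe_0+O(K)$. Equations (12) and (19) then show that merging any two droplets releases at least $\frac3{10}tk_F^2-O(K)$. For two polarons, (16) gives

$$2E(1,N)-E(2,N)-E(0,N)=\tfrac32\big(2-5^{1/3}\big)\gamma KL+O(K).$$

So at small $K$ they bind, for every $J_h>0$.

At finite concentration the $O(K)$ errors drop out, which gives our main result. From here on only (6) is assumed.

**Theorem 3.** *As $N\to\infty$ with $n/N\to x$, the energy per site converges to*

$$e(x)=\begin{cases}Ke_0-2tx\cos k_F,&0\le x\le x_c,\\[2pt] KS^2-\dfrac{2t}\pi\sin\pi x,&x_c\le x\le k_0/\pi .\end{cases}\tag{20}$$

*Proof.* Take $k_F\le k\le k_0$ and $\mu=-2t\cos k$. By Lemma 3, each occupied cell obeys

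$$F_\nu(\ell+a)-CK-\mu\nu\ge\sigma(k)-[P(k)-\gamma K]\,\ell,$$

where

$$\sigma(k)=\tfrac25tk^2-a[P(k)-\gamma K]-CK .$$

By (6), $\sigma(k_F)>0$. Also $\sigma'(k)\ge\frac45tk-2atk^2/\pi\ge0$ for $k\le k_0$. So $\sigma(k)>0$ and can be dropped. The cell lengths add up to at most $N$, and $P(k)\ge\gamma K$.

For an outcome without walls, concavity of the sine gives $T^\circ-\mu n\ge-P(k)N-O(t/N)$. Hence (10) yields, for $n\ge1$,

$$E(n,N)\ge N[KS^2-P(k)]+\mu n-O(t/N).\tag{21}$$

The choice $k=\max(k_F,\pi x)$ gives (20) as a lower bound. Equation (14) with $\ell=\min(N-1,\lceil n/x_c\rceil)$ gives the matching upper bound. The case $n=0$ is (3). ∎

For infinite Hund coupling the solution extends to the whole band. At $x=1$ the sites carry spin $S+\frac12$. Let $\gamma'$ be $[2S/(2S+1)]^2$ times the value of $\gamma$ for that spin, and define $x_c'$ by $P(\pi x'_c)=\gamma'K$.

**Theorem 4.** *For $J_h=\infty$ and small enough $K$, the second line of (20) holds for all $x_c\le x\le1-x_c'$. For $x\ge1-x_c'$,*

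$$e(x)=K(S^2-\gamma')-2t(1-x)\cos\pi x_c' .$$

*For $S=1/2$ it suffices that $K\le t/1500$.*

*Proof.* For $1-x\le k_0/\pi$, repeat the proof of Theorem 3 with holes in place of electrons. The right side of (8), including $W$, is invariant under $n_j\to1-n_j$. In Lemma 2 the shielded sites are now all occupied. The projectors do not act on them, so they retain spin $S+\frac12$, and (3) holds for them with $\gamma'$. In the trial state, the sites outside the box are filled. We need (6) with $\gamma'$ in place of $\gamma$, and $\gamma'\ge2S^2$.

It remains to treat $k_0\le\pi x\le\pi-k_0$. At $J_h=\infty$ we may replace $(v,w)$ in (7) by $(\zeta v,w/\zeta)$. Optimizing over $\zeta>0$ gives

$${\rm Re}\langle v,w\rangle\le\|pv\|\|pw\|+r\|qv\|\|qw\|.$$

In (8) we may therefore drop $W$ and take $h_\omega$ to be $r$ times the hopping on the full ring plus $c$ times the hopping on the ring cut at the walls. This operator is particle–hole symmetric, so assume $k=\pi x\le\pi/2$, and put $\mu=-2t\cos k$.

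On this range $P(k)\le\frac2\pi t(1-\cos k)$ and $1-\cos k\ge4k^2/\pi^2$. By (11), every cell, empty or not, satisfies

$$T_\nu(\ell+1)-\mu\nu+P(k)\ell\ge v_0:=\min\{2P(k_0),\,tk_0^2/13\}.$$

When there are walls, there are as many cells as walls. The mean number of walls is $\frac14\sum_j\langle q_j\rangle\ge\sum_j\langle d_j\rangle/4\Delta$. Hence

$$\langle H\rangle\ge N[KS^2-P(k)]+\mu n-O(t/N)+\Big(\frac{cv_0}{4\Delta}-K\Big)\sum_j\langle d_j\rangle .$$

For $K\le cv_0/4\Delta$ this gives the ferromagnetic energy as a lower bound, and (14) matches it. For $S=1/2$, all three conditions on $K$ hold when $K\le t/1500$. ∎

Finally, we allow double occupation, at a Coulomb cost $U\ge0$. Let $D_j$ project on a doubly occupied site, and let $s_j$ project on the singlet of two electrons, one on each site of bond $j$. For any $\eta>0$, the hopping terms on bond $j$ that change $D_j$ or $D_{j+1}$ are bounded below by

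$$-\eta s_j-(t+4t^2/\eta)(D_j+D_{j+1}).$$

On two singly occupied sites put $\Pi=(1-Q_j)(1-Q_{j+1})$. The projection theorem gives $\Pi d_j\Pi=4S^2\,\Pi s_j\Pi$, so $\|s_j\Pi\psi\|\le\|q_j\Pi\psi\|$ by (3). The triangle inequality then gives

$$s_j\le2q_jn_jn_{j+1}+8(Q_j+Q_{j+1})$$

on these states.

Take $\eta=\min(t/12,J_h/32)$. The $Q$ terms use up at most half of the Hund energy. The $q$ terms cost at most $\frac23t\,\mathbb E[W]$, which the last term of (8) absorbs. The $D$ terms are absorbed if

$$U+J_hS\ge2t+8t^2/\eta .$$

What remains conserves the doubly occupied sites. In each sector it is the constrained model with at most $n$ mobile electrons, restricted to avoid those sites. The lower bounds in (19) and (21) only increase when $n$ decreases, and our trial states have no double occupation. So (19) and (20) remain valid, with $J_h/2$ in place of $J_h$ in (5). This includes the Hamiltonian of Ref. [7] itself, with $U=0$, when $J_h$ is large enough.

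To summarize, one electron in a weakly coupled quantum AF chain forms a heavy polaron of length $L$, with profile (18) and bandwidth $O(K)$. Additional electrons join it in a single ferromagnetic droplet. The resulting equation of state and phase boundary are exact at finite $K$, so no canted, spiral or polaron-gas state has a lower energy density there.

Our conditions on $K$ are sufficient and are not expected to be optimal. They do not reach the values $K\ge0.3t$ studied in Ref. [7], and we make no claim in that range. We also give no lower bound on the bandwidth. Long-range Coulomb repulsion, absent from (2), would limit the droplet size in a real material.

**References**

[1] R. von Helmolt *et al.*, Phys. Rev. Lett. **71**, 2331 (1993).

[2] M. Hennion *et al.*, Phys. Rev. Lett. **81**, 1957 (1998).

[3] P.-G. de Gennes, Phys. Rev. **118**, 141 (1960).

[4] E. L. Nagaev, *Physics of Magnetic Semiconductors* (Mir, Moscow, 1983).

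[5] M. Yu. Kagan, D. I. Khomskii and M. V. Mostovoy, Eur. Phys. J. B **12**, 217 (1999).

[6] S. Yunoki *et al.*, Phys. Rev. Lett. **80**, 845 (1998).

[7] C. D. Batista, J. Eroles, M. Avignon and B. Alascio, Phys. Rev. B **58**, R14689 (1998).

[8] C. D. Batista, J. Eroles, M. Avignon and B. Alascio, Phys. Rev. B **62**, 15047 (2000).

[9] D. J. Garcia *et al.*, Phys. Rev. Lett. **85**, 3720 (2000).

[10] D. R. Neuber *et al.*, Phys. Rev. B **73**, 014401 (2006).

[11] S. Pathak and S. Satpathy, Phys. Rev. B **63**, 214413 (2001).

[12] E. Vallejo, F. López-Urías, O. Navarro and M. Avignon, arXiv:1401.7656.

[13] K. Kubo, J. Phys. Soc. Jpn. **51**, 782 (1982).

[14] P. Lemberger, J. Phys. A **25**, 715 (1992).

[15] J. K. Freericks, E. H. Lieb and D. Ueltschi, Commun. Math. Phys. **227**, 243 (2002).

[16] L. Hulthén, Ark. Mat. Astron. Fys. **26A**, No. 11 (1938).

[17] P. W. Anderson and H. Hasegawa, Phys. Rev. **100**, 675 (1955).
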